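\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\op}{\operatorname}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Complete curves in the strata of the Weierstrass flag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we show that in every odd characteristic the open strata of the Rauch--Arbarello flag on the moduli space of curves can contain complete curves. Specifically, for $n$ with a prime factor at least 13 we construct complete families of smooth curves, all of gonality exactly $n$, on which the pencil of degree $n$ has a point of total ramification. It follows that over $\CC$ these strata are not quasi-affine. Over $\CC$ we also construct complete families carrying a totally ramified pencil, though not one of minimal degree. Our proof uses dihedral covers of the line, and intersection theory on elliptic modular surfaces.
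\end{abstract}
\maketitle

\section{Introduction}
Let $\calM_g$ and $\calM_{g,1}$ denote the moduli spaces of smooth curves and of smooth pointed curves of genus $g\ge2$, over an algebraically closed field $k$. For $2\le n\le g$ consider the closed locus
$$
 \calW_{g,1}(n):=\lbrace (C,P)\in\calM_{g,1}\mid h^0(C,nP)\ge2\rbrace,
$$
and let $\calW_g(n)$ be its image in $\calM_g$. These loci, defined by Rauch and studied by Arbarello \cite{arbarello}, form the {\it Weierstrass flag}. Its {\it open strata} are
$$
 \calW_g^*(n):=\calW_g(n)\setminus\calW_g(n-1),\qquad
 \calW_{g,1}^*(n):=\calW_{g,1}(n)\setminus\calW_{g,1}(n-1).
$$
Thus $\calW_{g,1}^*(n)$ is the locus where the first non-gap at $P$ is equal to $n$.

The flag was the first tool proposed for bounding the dimension of complete subvarieties of $\calM_g$: if none of the $g-1$ open strata contains a complete curve, this dimension is at most $g-2$. The bound was later proven by Diaz \cite{diaz}, and in any characteristic by Looijenga \cite{looijenga}, using a different flag, which keeps track of two fibers of a map to $\PP^1$ instead of one. Krichever \cite{krichever} proved Arbarello's conjecture that over $\CC$ any complete subvariety of dimension $g-n$ meets $\calW_g(n)$. On the other hand, Arbarello and Mondello \cite{armo} showed that almost no open stratum is affine, and they point out that the original problem remains open:

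\smallskip
\noindent {\bf Question.}
{\it Can an open stratum of the Weierstrass flag contain a complete curve?}
\smallskip

Our main result, theorem \ref{mainthm}, is that in every odd characteristic the answer is yes. Let $n=e\ell$ with $\ell\ge13$ prime, and suppose that $p=\op{char}k$ satisfies $p>\max(2,e)$ and $p\ne\ell$. We show that $\calW^*_g(n)$ and $\calW^*_{g,1}(n)$ contain complete curves for all $g\ge 2n^2$ if $e\ge2$, and for infinitely many $g$ if $e=1$. Our first example is in $\calW_{192}^*(13)$.

As this holds for almost all $p$, it follows that over $\CC$ the same strata are not even quasi-affine (corollary \ref{notqa}). For these strata this strengthens the theorem of Arbarello and Mondello; it also shows that the quasi-affineness asserted in passing in the introduction of \cite{folo} does not hold.

\smallskip
We do not decide whether the open strata contain complete curves over $\CC$, and in remark \ref{nolift} we show that our construction has no complex analog. However, the natural way to exclude such curves would be to prove that a pencil with a point of total ramification must degenerate somewhere in any non-isotrivial complete family, as happens when there are two such points. In theorem \ref{complexthm} we show that this is false over $\CC$, for pencils of a fixed degree and in every genus $g\ge18$. These pencils are not of minimal degree, which is why they do not answer the question.

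\smallskip
The proof of the main result starts from the dihedral covers of $\PP^1$ of degree $\ell$ whose monodromy consists of four reflections and one rotation. This two-dimensional family appears in the work of Ellenberg \cite{ellenberg} on real multiplication, and Boyer \cite[proposition 2.3]{boyer} parameterized it by an elliptic curve with a point on it. The point is an $\ell$-th root of the difference of the two points over which the rotation occurs. We observe that most collisions of the branch points leave the cover smooth, and that for $\ell\ge13$ the remaining degenerations form a negative definite curve on the elliptic modular surface. In characteristic $p$ such a curve can be avoided, by a theorem of Artin. Contractions special to characteristic $p$ have been used before to construct complete families of curves, by Zaal \cite{zaal} and Choi \cite{choi}. Finally we double the genus repeatedly without changing the degree of the pencil, until there is no room for a pencil of smaller degree.

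\section{Totally ramified pencils in families}
In this section we fix the terminology, and recall the results on surfaces and on covers that we need.

Throughout, $S$ is a smooth connected projective curve, and ``after base change'' means after replacing $S$ by a finite cover. A {\it family} is a smooth projective morphism $\pi:\calC\to S$ whose fibers are connected curves. We identify sections with their images.

\begin{df}
A {\it totally ramified pencil} of degree $n$ on a family $\calC$ is a finite $S$-morphism $x:\calC\to\calP$ to a $\PP^1$-bundle over $S$, together with sections $\Sigma\subset\calC$ and $\infty\subset\calP$ such that $x^*\infty=n\Sigma$.
\end{df}
Note that the self-intersection numbers then satisfy $n\Sigma^2=\infty^2$.

\begin{lm}\label{criterion}
Let $x$ be a totally ramified pencil of degree $n$, prime to $\op{char}k$, on a family of genus $g\ge n\ge2$, with $\Sigma^2\ne0$. Suppose that on each fiber every non-constant function of degree at most $n$ is a M\"obius transform of $x$. Then the images of $S$ in $\calM_g$ and $\calM_{g,1}$ are complete curves contained in $\calW_g^*(n)$ and $\calW_{g,1}^*(n)$.
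\end{lm}
\begin{proof}
The inclusions are clear, and we only need to see that $S\to\calM_g$ is not constant. If it were, after base change we would have $\calC=C\times S$. Each $\Sigma(s)$ would be one of the finitely many ramification points of the unique pencil of degree $n$ on $C$, which is separable. Thus $\Sigma$ would be constant, and $\Sigma^2=0$.
\end{proof}

To verify the hypothesis we will use the Castelnuovo--Severi inequality \cite[theorem 3.11.3]{stichtenoth}: if $C\to C_0$ has degree $e$, and $k(C)$ is generated over $k(C_0)$ by a function of degree $d$, then
\begin{equation}\label{cs}
 g(C)\le e\,g(C_0)+(e-1)(d-1).
\end{equation}

The next lemma is the usual covering construction, going back to Kodaira \cite{kodaira} and Atiyah \cite{atiyah}.

\begin{lm}\label{covers}
Let $\calC$ be a family of genus $g_0\ge2$ with pairwise disjoint sections $\Sigma,\Sigma_1,\dots,\Sigma_r$. Let $e\ge2$ and $g\ge eg_0$ be such that $r=2(g-eg_0)+e-1$, and suppose that $e!$ is invertible in $k$. Then after base change there exists a family $\calC'$ of genus $g$ with a finite map $\calC'\to\calC$ of degree $e$, which on each fiber has the full symmetric group as monodromy, and which is totally ramified along a section $\Sigma'$ lying over $\Sigma$. We have $e\Sigma'^2=\Sigma^2$.
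\end{lm}
\begin{proof}
We prescribe trivial monodromy along the handles, an $e$-cycle around $\Sigma$, and transpositions around the $\Sigma_i$. This is possible since an $e$-cycle is a product of $e-1$ transpositions generating the symmetric group, and the remaining transpositions can be taken to be all equal. For a group of order invertible in $k$, the stack of Galois covers with given ramification is proper, quasi-finite and flat over the stack of pointed curves \cite{acv}. So after base change the Galois cover exists over all of $S$, and we let $\calC'$ be its quotient by the stabilizer of a letter. The genus is given by the Riemann--Hurwitz formula.
\end{proof}

Composing with $\calC'\to\calC$ turns a pencil of degree $n$ totally ramified along $\Sigma$ into one of degree $en$ totally ramified along $\Sigma'$.

Positive characteristic enters only through the following result.

\begin{thm}[Artin {\cite[theorem 2.9, corollary 2.11]{artin}}]\label{artin}
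Let $Y$ be a smooth projective surface over $\overline\FF_p$, and let $D\subset Y$ be a curve whose components have negative definite intersection matrix. Then there is a birational morphism from $Y$ to a normal projective surface contracting precisely the components of $D$.
\end{thm}
In particular, if $Y$ is fibered over a curve, then there exists an irreducible curve in $Y$ that is disjoint from $D$ and dominates the base. Indeed, a hyperplane section of the contracted surface that misses the image of $D$ meets the image of a general fiber, and we take a suitable component of it.

\section{Curves on the elliptic modular surface}
In this section and the next one $\ell\ge13$ is a prime, and $k=\overline\FF_p$ with $p\ne2,\ell$. We construct an elliptic curve over a function field, together with a point that stays away from the $\ell$-torsion points and from the identity components of the singular fibers.

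Let $X(\ell)$ be a connected component of the compactified modular curve of full level $\ell$, and let $Y\to X(\ell)$ be the universal generalized elliptic curve \cite{dera}. Recall that $Y$ is a smooth projective surface, and that its singular fibers lie over the cusps and are cycles of $\ell$ rational $(-2)$-curves. We denote by $c$ the number of cusps, and by $F_1,\dots,F_c$ the (closed) identity components of these fibers. The $\ell$-torsion sections $T_t$, for $t\in\FF_\ell^2$, are pairwise disjoint, with
$$
 T_t^2=-\chi(\calO_Y)=-c\ell/12.
$$
Each $F_i$ meets $T_0$ and exactly $\ell-1$ of the other $T_t$. Since $\op{SL}(2,\FF_\ell)$ acts on $Y$, permuting the $\ell^2-1$ non-zero sections transitively, each of them meets exactly $c/(\ell+1)$ of the $F_i$.

\begin{lm}\label{negative}
The curve $D:=\bigcup_t T_t\cup\bigcup_i F_i$ is negative definite.
\end{lm}
\begin{proof}
It is enough to find a combination of all the components, with positive coefficients, that has negative intersection with each of them. For
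$$
 Z:=(\ell+1)\Big(T_0+\sum_i F_i\Big)+\sum_{t\ne0}T_t
$$
we compute $Z\cdot F_i=(\ell+1)(1-2)+(\ell-1)=-2$, and
$$
 Z\cdot T_0=c(\ell+1)\Big(1-\frac{\ell}{12}\Big),\qquad
 Z\cdot T_t=c\Big(1-\frac{\ell}{12}\Big)\quad\text{for }t\ne0.
$$
These numbers are negative since $\ell>12$.
\end{proof}

By theorem \ref{artin} there is an irreducible curve in $Y\setminus D$ that is complete and dominates $X(\ell)$. Let $S$ be its normalization, and $K:=k(S)$. We get a semistable elliptic curve $E$ over $K$, with origin $O$, and a point $Q\in E(K)$. We set
$$
 P:=\ell Q.
$$
At a place $v$ of bad reduction we use the Tate uniformization $E(K_v)=K_v^*/q^\ZZ$, see \cite[chapter V]{silverman}, and represent $Q$ by $\xi\in K_v^*$ with $0\le v(\xi)<v(q)$.

\begin{prop}\label{EQ}
The curve $E$ has a place of bad reduction, the point $P$ does not reduce to $O$ at any place, and at each place of bad reduction
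\begin{equation}\label{position}
 1\le \frac{\ell\, v(\xi)}{v(q)}\le \ell-1.
\end{equation}
\end{prop}
\begin{proof}
The first statement holds since $S$ dominates $X(\ell)$. Multiplication by $\ell$ is bijective on the group of points reducing to $O$. So if $P$ reduced to $O$, then $Q$ would have the same reduction as some $\ell$-torsion point, and $S$ would meet some $T_t$.

The components of a singular fiber of $Y$ correspond to the integer values of $\ell v(\xi)/v(q)$ modulo $\ell$, with $0$ giving the identity component, and the nodes correspond to the open intervals between them. Thus (\ref{position}) says precisely that $S$ does not meet the $F_i$.
\end{proof}
These three properties are preserved by base change.

\begin{rem}\label{nolift}
Lemma \ref{negative} also holds over $\CC$, but there no such $S$ exists. Indeed, as the Weierstrass function has weight two, $\wp(Q;\tau)\,d\tau$ would be a differential on $S$, holomorphic away from the cusps. At a cusp $0<v(\xi)<v(q)$, so the $q$-expansion of $\wp$ shows that $\wp(Q;\tau)$ tends to $(2\pi i)^2/12$, and the residue is $2\pi i\,v(q)/12$. These residues cannot add up to zero.
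\end{rem}

\section{A complete family of dihedral covers}
We now associate to $(E,Q)$ a dihedral cover of the line, and show that it has good reduction everywhere, even though $E$ does not.

\begin{df}
Let $x:\calC\to\calP$ be a totally ramified pencil of degree $\ell$. A section $\beta$ of $\calP$ disjoint from $\infty$ is a {\it reflection section} if $x^*\beta=W+2R$, where $W$ is a section of $\calC$ and $R$ is an effective divisor.
\end{df}

\begin{prop}\label{seed}
There exists a family of genus $(\ell-1)/2$ with a totally ramified pencil of degree $\ell$ that has four distinct reflection sections, and such that $\Sigma^2<0$.
\end{prop}
\begin{proof}
Let $\calE\to S$ be the stable model of the two-pointed curve $(E,O,P)$. Since $P$ never reduces to $O$, each fiber of $\calE$ is smooth, or irreducible with one node, or a union of two lines meeting at two points and carrying one marked point each. In all cases $|O+P|$ is a pencil without base points, and it defines a finite double cover $\calE\to\calP$ of a $\PP^1$-bundle, such that $O+P$ is the pullback of a section $\infty$. On $E$ the covering involution is $\iota:z\mapsto P-z$.

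After base change the branch divisor consists of four distinct sections $\beta_1,\dots,\beta_4$. They are disjoint from $\infty$, because $O$ and $P$ are disjoint. Two of them, say $\beta_1$ and $\beta_2$, meet at the image of a node. Taking $\beta_1$ as zero section makes $\calP\setminus\infty$ a line bundle $N$, of which $\beta_2$ is a non-zero section with a zero. Thus
\begin{equation}\label{infneg}
 \infty^2=-\deg N<0.
\end{equation}

Choose functions $y,h\in K(E)$ with
$$
 \op{div}y=\ell(Q)-(P)-(\ell-1)(O),\qquad \op{div}h=(Q)+(\iota Q)-(P)-(O).
$$
Then $h$ is $\iota$-invariant, and $y\cdot\iota^*y$ has the same divisor as $h^\ell$. After base change we can rescale $h$ so that $y\cdot\iota^*y=h^\ell$. The involution $\iota$ then lifts to the field $K(E)(y^{1/\ell})$, by $y^{1/\ell}\mapsto h/y^{1/\ell}$, and together with $\mu_\ell$ it generates a dihedral group of order $2\ell$.

We make one more base change, with ramification indices divisible by $\ell$ over all places of bad reduction and all places where the divisor of $y$ on $\calE$ has a vertical component. We then let $\calZ$ be the normalization of $\calE$ in $K(E)(y^{1/\ell})$, and set
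$$
 \calC:=\calZ/\iota.
$$
The induced map $x:\calC\to\calP$ is finite of degree $\ell$. The cover $\calZ\to\calE$ is totally ramified along $O$ and $P$, which are interchanged by $\iota$, and so $x^*\infty=\ell\Sigma$ for a section $\Sigma$. The inertia along $\beta_i$ is generated by a reflection, which fixes one of the $\ell$ sheets and interchanges the others in pairs. Thus the $\beta_i$ are reflection sections, and the generic fiber of $\calC$ has genus $(\ell-1)/2$. In view of (\ref{infneg}), it only remains to show that $\calC\to S$ is smooth.

On the smooth locus of $\calE\to S$ the divisor of $y$ is congruent to $O-P$ modulo $\ell$. Over this locus $\calZ$ is thus a tame cyclic cover branched along two disjoint sections. It is smooth over $S$, and as $p$ is odd, so is its quotient by $\iota$.

We now consider a node, lying over a place $v$. Let $w$ be the coordinate on the multiplicative group uniformizing $E$, and write
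$$
 \xi^\ell=q^j\eta,\qquad 0\le v(\eta)<v(q),
$$
so that $\eta$ represents $P$. By (\ref{position}) we have
\begin{equation}\label{j}
 1\le j\le\ell-1,\qquad\text{and}\qquad j+1\le\ell-1\ \text{ if }\ v(\eta)>0.
\end{equation}
There is always a node corresponding to the annulus $v(\eta)<v(w)<v(q)$, and if $v(\eta)>0$ there is a second one, corresponding to $0<v(w)<v(\eta)$. The completed local ring of $\calE$ at either node is
$$
 A=\widehat\calO_v[[u,u']]/(uu'-\gamma),
$$
where $(u,u',\gamma)$ is $(w/\eta,\,q/w,\,q/\eta)$ for the first node, and $(w,\,\eta/w,\,\eta)$ for the second. In both cases $\iota$ interchanges $u$ and $u'$.

To compute $y$ we use the theta function
$$
 \theta(w):=(1-w)\prod_{i\ge1}(1-q^iw)(1-q^i/w),\qquad \theta(qw)=-\theta(w)/w.
$$
Up to factors in $K_v^*$ we have
\begin{equation}\label{ytheta}
 y=\frac{\theta(w/\xi)^\ell}{\theta(w/\xi^\ell)\,\theta(w)^{\ell-1}}
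 =\left(\frac{\theta(w/\xi)}{\theta(w)}\right)^{\ell}\cdot\frac{\theta(w)}{w^j\,\theta(w/\eta)}.
\end{equation}
The product formula shows that $\theta(w/\xi)$ lies in the fraction field of $A$, and that $\theta(w)$ is a unit of $A$. It also shows that $\theta(w/\eta)$ is a unit at the first node, and is $u/\eta$ times a unit at the second. Units of $A$ are $\ell$-th powers by Hensel's lemma. The constant factors, as well as $\gamma$, were defined before the last base change, and so are now $\ell$-th powers in $K_v$. Thus modulo $\ell$-th powers $y$ is equal to $u^{-j}$ at the first node, and to $u^{-j-1}$ at the second.

By (\ref{j}) these exponents are prime to $\ell$, so that adjoining $y^{1/\ell}$ is the same as adjoining $U:=u^{1/\ell}$. Hence $\calZ$ has a single point over the node. If we set $U':=\iota^*U$, its completed local ring is
$$
 \widehat\calO_v[[U,U']]/(UU'-\gamma^{1/\ell})
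$$
for a suitable root of $\gamma$. The $\iota$-invariant subring is $\widehat\calO_v[[U+U']]$, which proves that $\calC$ is smooth over $S$ at this point.
\end{proof}

\section{Complete curves in the open strata}
The curves just constructed have genus less than $\ell$, and so do not yet lie in a stratum with $n=\ell$. In this section we raise the genus while keeping the degree, and prove the main result.

\begin{lm}\label{doubling}
Suppose that a family $\calC$ of genus $g$ has a totally ramified pencil of degree $\ell$ with $\Sigma^2<0$, and with two distinct reflection sections. Then there exists a family of genus $2g$ with the same properties.
\end{lm}
\begin{proof}
Let $\beta_1,\beta_2$ be the two sections, with $x^*\beta_i=W_i+2R_i$. We take $\beta_1$ as zero section, so that $\calP\setminus\infty$ is a line bundle. After base change it has a square root, and squaring gives a double cover of $\PP^1$-bundles $\calP'\to\calP$ branched along $\beta_1$ and $\infty$. Let $\calC'$ be the normalization of $\calC\times_\calP\calP'$, with its finite projection $x':\calC'\to\calP'$ of degree $\ell$.

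Locally over $S$ the cover $\calC'\to\calC$ is given by $x'^2=x$, and $\op{div}x=W_1+2R_1-\ell\Sigma$. Thus it is branched precisely along $W_1$ and $\Sigma$. These sections are disjoint, since $\beta_1$ and $\infty$ are. So $\calC'$ is smooth over $S$, with connected fibers of genus $2g$. If $\Sigma'$ is the ramification section over $\Sigma$, then $x'^*\infty=\ell\Sigma'$ and $2\Sigma'^2=\Sigma^2<0$.

Since $\beta_2\ne\beta_1$, after base change the preimage of $\beta_2$ in $\calP'$ consists of two distinct sections $\beta_\pm$, disjoint from $\infty$. At their generic points $\calP'\to\calP$ is \'etale, so that on the generic fiber $x'^*\beta_\pm$ is isomorphic to $x^*\beta_2$. As $x'$ is finite, $x'^*\beta_\pm$ has no vertical components, and thus $\beta_\pm$ are reflection sections.
\end{proof}

\begin{thm}\label{mainthm}
Let $n=e\ell$, where $\ell\ge13$ is a prime, and let $k$ be algebraically closed of characteristic $p>\max(2,e)$, with $p\ne\ell$. Suppose that either
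\begin{enumerate}
\item $e=1$ and $g=2^m(\ell-1)$ with $2^m>\ell$, or
\item $e\ge2$ and $g\ge2n^2$.
\end{enumerate}
Then the open strata $\calW_g^*(n)\subset\calM_g$ and $\calW_{g,1}^*(n)\subset\calM_{g,1}$ contain complete curves.
\end{thm}
\begin{proof}
It is enough to treat $k=\overline\FF_p$. In the first case we apply lemma \ref{doubling} to the family of proposition \ref{seed} a total of $m+1$ times. This gives a family $\calC$ of genus $g=2^m(\ell-1)$ with a totally ramified pencil $x$ of degree $\ell$, and with $\Sigma^2<0$. Let $f$ be a non-constant function of degree at most $\ell$ on a fiber $C$. If $f\notin k(x)$, then $k(x,f)=k(C)$ because $\ell$ is prime, and (\ref{cs}) gives $g\le(\ell-1)^2$, which is false. So $f\in k(x)$, and by degree $f$ is a M\"obius transform of $x$. We conclude by lemma \ref{criterion}.

In the second case we start from such a family $\calC$ of genus $g_0=2^m(\ell-1)$, where $\ell<2^m<2\ell$. We have just seen that it is not isotrivial, and so after any base change all its sections have negative self-intersection \cite{szpiro}. Given finitely many disjoint sections, theorem \ref{artin} thus provides a multisection disjoint from all of them, which after base change gives one more disjoint section. Starting from $\Sigma$, we get in this way as many disjoint sections as we wish.

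Now $eg_0<2n\ell\le n^2$, so that
$$
 g\ge2n^2>eg_0+(e-1)(n-1).
$$
Lemma \ref{covers} gives a family $\calC'\to\calC$ of genus $g$, with a totally ramified pencil of degree $n$ and with $\Sigma'^2<0$. On a fiber $C'\to C$ the monodromy is the full symmetric group, so there are no intermediate fields. By (\ref{cs}) any non-constant function of degree at most $n$ on $C'$ then comes from $C$. There it has degree at most $\ell$, and so is a M\"obius transform of $x$. Lemma \ref{criterion} applies again.
\end{proof}

Taking $n=26$, or $n=34$ if $p=13$, we see that for every odd $p$ and every $g\ge2312$ some open stratum of $\calM_g$ contains a complete curve.

\begin{cor}\label{notqa}
For $g$ and $n$ as in theorem \ref{mainthm}, the complex varieties $\calW_g^*(n)$ and $\calW_{g,1}^*(n)$ are not quasi-affine.
\end{cor}
\begin{proof}
By semicontinuity, and since $\calM_{g,1}\to\calM_g$ is proper, the definitions of the strata give locally closed subschemes of the coarse moduli schemes over $\ZZ$. If one of them were quasi-affine over $\CC$, it would be quasi-affine over $\QQ$, and thus over $\ZZ[1/d]$ for some $d\ge1$. It would then contain no complete curve in any characteristic $p\nmid d$, contradicting the theorem.
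\end{proof}

\section{Totally ramified pencils over the complex numbers}
In this section $k=\CC$, and we construct complete families with a totally ramified pencil. Theorem \ref{artin} is now false: already for the diagonal in the square of a curve the infinitesimal neighborhoods give obstructions, as in Keel's example \cite[section 3]{keel}. We will choose a section for which the groups containing these obstructions vanish, and then use the following lemma.

\begin{lm}\label{semiample}
Let $\Sigma$ be a section of a family $\pi:\calC\to S$ whose conormal bundle $N$ has positive degree. If $L:=\calO(\Sigma)\otimes\pi^*N$ is trivial on every thickening $m\Sigma$, then for all large $n$ there is a pencil of degree $n$ on $\calC$ totally ramified along $\Sigma$.
\end{lm}
\begin{proof}
The bundle $L$ is nef, and $L^2(-\Sigma)=\calO(\Sigma)\otimes\pi^*N^2$ is ample by Nakai's criterion. By Fujita's vanishing theorem \cite[theorem 1.4.35]{lazarsfeld} there is an $m$ such that $H^1(\calC,L^n(-m\Sigma))=0$ for all $n\ge2m$. A trivialization of $L^n$ on $m\Sigma$ thus extends to a global section. This is a rational section of $\pi^*N^n$, regular away from $\Sigma$, with a pole of order exactly $n$ on every fiber. It defines the required map to the projective completion of $N^n$.
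\end{proof}

Let $B$ be the hyperelliptic curve of genus 3 given by
$$
 y^2=t^8-\tfrac{14}{9}t^4+1.
$$
We denote by $o$ the point $(0,1)$, by $\infty_\pm$ the points at infinity, and we let $\omega:=dt/y$, so that $\op{div}\omega=2\infty_++2\infty_-$. We use the automorphisms
$$
 \rho(t,y):=(it,y),\qquad \iota(t,y):=(1/t,-y/t^4).
$$
The involution $\iota$ has no fixed points, it sends $o$ to one of $\infty_\pm$, and it interchanges $\omega$ and $t^2\omega$. These two forms thus have equal norms, and they are orthogonal since $\rho$ acts on them by $i$ and $-i$.

\begin{lm}\label{phi}
Let $E:=\CC/\ZZ[i]$. There is a map $\phi:B\to E$ of degree $4$, with $\phi(o)=0$ and $d\phi$ proportional to $\omega$. If we write $\phi_*\calO_B=\calO_E\oplus V$, then $V$ is stable, of rank $3$ and degree $-2$.
\end{lm}
\begin{proof}
The functions $t_1=t+1/t$ and $y_1=y/t^2$ map $B$ with degree two to the curve $y_1^2=t_1^4-4t_1^2+\frac49$. The cubic invariant of this quartic vanishes, so this curve is isomorphic to $E$. We get a map $\phi_1:B\to E$ of degree 2 with $d\phi_1=\kappa(1-t^2)\omega$ for a constant $\kappa$. Let $\phi$ be $\phi_1-i\,(\phi_1\circ\rho)$, translated so that $\phi(o)=0$. Then $d\phi=2\kappa\omega$. The degree of a map to $E$ is proportional to the square of the norm of its differential, and so $\deg\phi=4$. Moreover $\deg V=\chi(\calO_B)=-2$.

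The map $\phi$ has ramification index 3 at $\infty_\pm$, and is unramified elsewhere. In particular it does not factor through a non-trivial \'etale cover of $E$, and so $H^0(V\otimes\alpha)=0$ for all $\alpha\in\op{Pic}^0(E)$. On an elliptic curve this implies that all non-zero subbundles of $V$ have negative degree. If $V$ were not stable, it would thus have a subbundle of rank 2 and degree $-1$. Dually, $\phi_*K_B=\calO_E\oplus V^\vee$ would contain a line bundle of degree 1, which is to say that some fiber of $\phi$ would be a canonical divisor.

To exclude this, note that $\phi\circ\rho=i\phi$. So the four fixed points $(0,\pm1)$, $\infty_\pm$ of $\rho$ map to $0$ or $(1+i)/2$, and by degree each of these two fibers consists of one of $\infty_\pm$, with multiplicity 3, and one of $(0,\pm1)$. The hyperelliptic involution therefore covers the involution $z\mapsto(1+i)/2-z$ of $E$. A canonical fiber would be invariant, and so would lie over one of the fixed points $(\pm1\pm i)/4$. The Weierstrass points of $B$ also lie over these four points, which are permuted transitively by $i$. So each of these four fibers contains a Weierstrass point with multiplicity one, and is not canonical.
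\end{proof}

The map $\psi(b):=\phi(b)+\phi(\iota b)-\phi(\iota o)$ has differential $2\kappa(1+t^2)\omega$, and so has degree 8. We consider the correspondence
$$
 S_0:=\lbrace (a,b)\in B\times B\mid \phi(a)=\psi(b)\rbrace,
$$
and denote its projections, of degrees 8 and 4, also by $a$ and $b$. The curve $S_0$ is reduced, being generically \'etale over $B$. It is also irreducible. Indeed, $b$ has a point of ramification index 3 over $o$, so otherwise some component would have degree one over $B$; it would be the graph of an automorphism $\tau$ with $\phi\circ\tau=\psi$, and this is impossible by degree.

Let $S$ be the normalization of $S_0$, and let $\Delta$ be the divisor on $S$ cut out by the two disjoint curves $\lbrace a=b\rbrace$ and $\lbrace a=\iota b\rbrace$. We define the $\QQ$-divisor
$$
 \Psi:=a^*K_B+\tfrac23\Delta.
$$

\begin{prop}\label{vanishing}
We have $H^1(S,\lfloor j\Psi\rfloor)=0$ for all $j\ge1$.
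\end{prop}
\begin{proof}
As $S_0$ is a fiber of a map $B\times B\to E$, its dualizing sheaf is $a^*K_B\otimes b^*K_B$. Thus $\deg K_S\le32+16$, while $\deg\lfloor j\Psi\rfloor\ge32j$. This settles the case $j\ge2$.

For $j=1$ consider the points $s_1=(o,o)$ and $s_2=(o,\iota o)$ of $S_0$. Since $\phi$ is unramified at $o$, the projection $b$ is a local isomorphism at both. On $S_0$ we have
$$
 \phi(a)-\phi(b)=\phi(\iota b)-\phi(\iota o),\qquad
 \phi(a)-\phi(\iota b)=\phi(b)-\phi(\iota o).
$$
The right-hand sides vanish to order three at $s_1$ and $s_2$ respectively, so that $\Delta\ge3s_1+3s_2$. Hence
$$
 H^0(S,K_S-\lfloor\Psi\rfloor)\subset H^0\big(S_0,b^*K_B(-2s_1-2s_2)\big).
$$
Now $b_*\calO_{S_0}=\calO_B\oplus\psi^*V$, and by lemma \ref{phi} the bundle $K_B\otimes\psi^*V$ is semistable of slope $4-\frac{16}{3}<0$. So $H^0(S_0,b^*K_B)=H^0(B,K_B)$. A form $(c_0+c_1t+c_2t^2)\omega$ that vanishes twice at $o$ and vanishes at $\iota o$ is zero, and we conclude by Serre duality.
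\end{proof}

\begin{thm}\label{complexthm}
There is an integer $n_0$ such that for every $g\ge18$ and every even $n\ge n_0$ there exists a non-isotrivial family of smooth complex curves of genus $g$, over a complete curve, with a totally ramified pencil of degree $n$.
\end{thm}
\begin{proof}
The graphs of $b$ and $\iota b$ are disjoint sections of $B\times S$. As in Kodaira's construction, over a finite cover $S'\to S$ there is a cyclic triple cover $\calC\to B\times S'$ branched along them, which is a family of genus 9. Enlarging $S'$, we can assume that the graph of $a$ lifts to a section $\Sigma$ of $\calC$. By the Riemann--Hurwitz formula the conormal bundle $N$ of $\Sigma$ has the same degree as the pullback of $\Psi$, which is positive.

We claim that there are formal fiber coordinates along $\Sigma$, defined locally on $S'$, any two of which differ only by multiplication by a function on $S'$. We construct them downstairs. Cover $S$ by small disks $U_\alpha$, so that each point of $\Delta$ lies in only one disk and each disk contains at most one such point. Let $\xi_\alpha$ be a fiber coordinate on $B\times U_\alpha$ vanishing along the graph of $a$. If $U_\alpha$ does not meet $\Delta$, we set $\zeta_\alpha=z_\alpha:=\xi_\alpha$. Otherwise $\calC$ is given near $\Sigma$ by $w^3=\xi_\alpha+\delta$, where $\delta$ is an equation of $\Delta$ on $U_\alpha$, and $\Sigma$ is given by $w=\delta^{1/3}$ for a cube root defined on $S'$. We then set
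$$
 \zeta_\alpha:=3\delta\big((1+\xi_\alpha/\delta)^{1/3}-1\big)=\xi_\alpha+\dots,\qquad
 z_\alpha:=\delta^{-2/3}\zeta_\alpha=3(w-\delta^{1/3}).
$$
In either case $\zeta_\alpha$ is a power series in $\xi_\alpha$ with coefficients holomorphic on $U_\alpha\setminus\Delta$, while $z_\alpha$ is a fiber coordinate along $\Sigma$ over the whole preimage of $U_\alpha$.

On an overlap let $c_{\alpha\beta}$ be the value of $d\zeta_\beta/d\zeta_\alpha$ along the graph. Suppose that all $\zeta_\beta/(c_{\alpha\beta}\zeta_\alpha)-1$ vanish to order $j$ along the graph, as is the case for $j=1$. Their leading terms form a cocycle with values in $a^*K_B^j$. By proposition \ref{vanishing} it is equal to $e_\beta\,d\xi_\beta^j-e_\alpha\,d\xi_\alpha^j$, where the $e_\alpha$ are meromorphic functions on $U_\alpha$ with poles bounded by $\lfloor\frac{2j}{3}\Delta\rfloor$. Replacing $\zeta_\alpha$ by $\zeta_\alpha(1-e_\alpha\zeta_\alpha^j)$ raises the order of vanishing to $j+1$. On a disk meeting $\Delta$ it replaces $z_\alpha$ by
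$$
 z_\alpha\big(1-e_\alpha\delta^{2j/3}z_\alpha^j\big),
$$
which is still a coordinate because $e_\alpha\delta^{2j/3}$ is holomorphic. The claim follows by induction on $j$.

The ratios of the resulting $z_\alpha$ are the transition functions of $N$, so the $1/z_\alpha$ trivialize $\calO(\Sigma)\otimes\pi^*N$ on every thickening of $\Sigma$. By lemma \ref{semiample} (and GAGA) the family $\calC$ has pencils of every large degree totally ramified along $\Sigma$.

It remains to change the genus. Let $\Phi:\calC\to E$ be the composition of $\calC\to B$ with $\phi$. For distinct non-zero points $\varepsilon_1,\dots,\varepsilon_r\in E$ the multisections
$$
 \lbrace z\in\calC\mid \Phi(z)-\Phi(\Sigma(\pi(z)))=\varepsilon_i\rbrace
$$
are disjoint from each other and from $\Sigma$, and after base change each of them contains a section. Lemma \ref{covers} with $e=2$ now gives, for each $g\ge18$, a family of genus $g$ on which the degrees of our pencils are doubled. Its fibers map to $B$ with non-constant branch locus. Since a fixed curve has only finitely many non-constant maps to $B$, the family is not isotrivial.
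\end{proof}

\begin{rem}
These curves are double covers of curves of genus 9, ramified at the marked point, so their first non-gap there is at most 20. Thus theorem \ref{complexthm} does not give a complete curve in an open stratum. It shows that a proof that there are none over $\CC$ would have to use the minimality of the pencil, while by theorem \ref{mainthm} it would also have to use the characteristic.
\end{rem}

\begin{thebibliography}{ACV03}

\bibitem[ACV03]{acv}
D.~Abramovich, A.~Corti, and A.~Vistoli.
\newblock Twisted bundles and admissible covers.
\newblock {\em Comm. Algebra}, 31(8):3547--3618, 2003.

\bibitem[AM12]{armo}
E.~Arbarello and G.~Mondello.
\newblock Two remarks on the {W}eierstrass flag.
\newblock In {\em Compact moduli spaces and vector bundles}, volume 564 of {\em Contemp. Math.} Amer. Math. Soc., 2012. arXiv:1204.6669.

\bibitem[Arb74]{arbarello}
E.~Arbarello.
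\newblock Weierstrass points and moduli of curves.
\newblock {\em Compositio Math.}, 29(3):325--342, 1974.

\bibitem[Art62]{artin}
M.~Artin.
\newblock Some numerical criteria for contractability of curves on algebraic surfaces.
\newblock {\em Amer. J. Math.}, 84:485--496, 1962.

\bibitem[Ati69]{atiyah}
M.~F. Atiyah.
\newblock The signature of fibre-bundles.
\newblock In {\em Global Analysis (Papers in Honor of K. Kodaira)}, pages 73--84. Univ. Tokyo Press, 1969.

\bibitem[Boy13]{boyer}
I.~Boyer.
\newblock Real multiplication curves by subfields of cyclotomic fields.
\newblock arXiv:1310.2582, preprint 2013.

\bibitem[Cho23]{choi}
D.~Choi.
\newblock Complete subvarieties of {$M_{g,n}$} and a lifting problem.
\newblock Preprint 2023.

\bibitem[Dia84]{diaz}
S.~Diaz.
\newblock A bound on the dimensions of complete subvarieties of {${\mathcal M}_g$}.
\newblock {\em Duke Math. J.}, 51(2):405--408, 1984.

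\bibitem[DR73]{dera}
P.~Deligne and M.~Rapoport.
\newblock Les sch\'emas de modules de courbes elliptiques.
\newblock In {\em Modular functions of one variable II}, volume 349 of {\em Lecture Notes in Math.}, pages 143--316. Springer, 1973.

\bibitem[Ell01]{ellenberg}
J.~Ellenberg.
\newblock Endomorphism algebras of {J}acobians.
\newblock {\em Adv. Math.}, 162(2):243--271, 2001.

\bibitem[FL08]{folo}
C.~Fontanari and E.~Looijenga.
\newblock A perfect stratification of {${\mathcal M}_g$} for {$g\le5$}.
\newblock {\em Geom. Dedicata}, 136:133--143, 2008. Cited from arXiv:0708.3424.

\bibitem[Kee99]{keel}
S.~Keel.
\newblock Basepoint freeness for nef and big line bundles in positive characteristic.
\newblock {\em Ann. of Math. (2)}, 149(1):253--286, 1999.

\bibitem[Kod67]{kodaira}
K.~Kodaira.
\newblock A certain type of irregular algebraic surfaces.
\newblock {\em J. Analyse Math.}, 19:207--215, 1967.

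\bibitem[Kri12]{krichever}
I.~Krichever.
\newblock Real normalized differentials and {A}rbarello's conjecture.
\newblock {\em Funct. Anal. Appl.}, 46(2):110--120, 2012. arXiv:1112.6427.

\bibitem[Laz04]{lazarsfeld}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I}.
\newblock Springer, 2004.

\bibitem[Loo95]{looijenga}
E.~Looijenga.
\newblock On the tautological ring of {${\mathcal M}_g$}.
\newblock {\em Invent. Math.}, 121(2):411--419, 1995.

\bibitem[Sil94]{silverman}
J.~Silverman.
\newblock {\em Advanced topics in the arithmetic of elliptic curves}, volume 151 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1994.

\bibitem[Sti09]{stichtenoth}
H.~Stichtenoth.
\newblock {\em Algebraic function fields and codes}, volume 254 of {\em Graduate Texts in Mathematics}.
\newblock Springer, second edition, 2009.

\bibitem[Szp81]{szpiro}
L.~Szpiro.
\newblock Propri\'et\'es num\'eriques du faisceau dualisant relatif.
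\newblock {\em Ast\'erisque}, 86:44--78, 1981.

\bibitem[Zaa99]{zaal}
C.~G. Zaal.
\newblock A complete surface in {$M_6$} in characteristic {$>2$}.
\newblock {\em Compositio Math.}, 119(2):209--212, 1999.

\end{thebibliography}

\end{document}
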